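\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The multiplicative inverse Littlewood theorem]{An elementary proof of the inverse Littlewood theorem for multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\N\to\U\cup\{0\}$ be completely multiplicative, with $\sum_{p:f(p)=0}1/p<\infty$. Bazin and Klurman proved that the bound
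\[
 \int_0^1\Big|\sum_{n\le x}f(n)e(\alpha n)\Big|\,d\alpha\ll\log x\qquad(x\ge3)
\]
characterizes the twisted Dirichlet characters $\chi(n)n^{it}$. We give a short, self-contained proof. It needs neither the inverse theorem of Pandey and Radziwi\l\l{} nor any mean value theorem for multiplicative functions, and its only input on primes is Mertens' estimate. The method also gives the companion theorem of Bazin and Klurman on norms of small polynomial growth, with an absolute exponent and a power saving in the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

We use $\U$ for the set of complex numbers of modulus one, and $e(z)$ for $e^{2\pi iz}$, where $z$ may be complex. To a sequence $f:\N\to\C$ we attach
\[
 S_f(x,\alpha):=\sum_{n\le x}f(n)e(\alpha n),\qquad
 \mathcal N_f(x):=\int_0^1|S_f(x,\alpha)|\,d\alpha.
\]
Littlewood's conjecture, settled by Konyagin~\cite{Konyagin} and by McGehee, Pigno and Smith~\cite{MPS}, says that the exponential sum over any $N$ integers has $L^1$ norm $\gg\log N$. The argument of \cite{MPS} also gives $\mathcal N_f(x)\gg\log x$ for every $f:\N\to\U$. Green~\cite{Green} asked which sets come within a constant factor of this bound. We refer to Bloom and Green~\cite{BG} for partial results, and to the recent preprints of Alsalem~\cite{A1,A2}, which describe the integer-valued examples up to a small exceptional set.

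For multiplicative coefficients, Balog and Perelli~\cite{BP} and Pandey and Radziwi\l\l~\cite{PR1}, among others, obtained much larger lower bounds in the M\"obius and Liouville cases. In \cite{PR2}, Pandey and Radziwi\l\l{} treated general $1$-bounded multiplicative functions of positive mean square. They showed that if $\mathcal N_f(x)$ is small, then $f$ pretends, on the large primes up to $x$, to be some $\chi(n)n^{it}$ that may depend on $x$. Bazin and Klurman~\cite{BK} built an exact classification on this result.

\subsection{Main results}

The purpose of this paper is to prove that classification directly.

\begin{theorem}[Bazin--Klurman {\cite[Theorem~1.2]{BK}}]\label{thm:main}
Suppose that $f:\N\to\U\cup\{0\}$ is completely multiplicative and that $\sum_{p:f(p)=0}1/p<\infty$. Then
\begin{equation}\label{eq:log}
 \mathcal N_f(x)\ll\log x\qquad(x\ge3)
\end{equation}
if and only if there are a Dirichlet character $\chi$ and $t\in\R$ with $f(n)=\chi(n)n^{it}$ for all $n$.
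\end{theorem}

The proof is complete at the end of Section~\ref{sec:end}. One further section gives the following.

\begin{theorem}\label{thm:power}
Suppose that $f:\N\to\C$ is completely multiplicative, that $|f|\le1$, and that
\[
 \sum_{n\le x}|f(n)|^2\gg x,\qquad \mathcal N_f(x)\ll x^{1/100}\qquad(x\ge3).
\]
Then there are a primitive Dirichlet character $\chi$ and $t\in\R$ with
\[
 \sum_{p\le P}|f(p)-\chi(p)p^{it}|\ll P^{9/10}\qquad(P\ge2).
\]
In particular, $\sum_p|f(p)-\chi(p)p^{it}|/p<\infty$.
\end{theorem}

This contains \cite[Theorem~1.3]{BK}, where the last assertion is obtained with an exponent depending on the mean square of $f$ in place of $1/100$. We have not optimized the exponents.

\subsection{Notations}

The letter $p$ is reserved for primes, and $\HH$ is the upper half-plane. Implied constants, and the meaning of ``large'', may depend on $f$. A family of real numbers is \emph{$\eta$-separated} if any two of its members are at distance at least $\eta$ modulo $1$. For $|f|\le1$ we put
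\[
 G(z):=2\pi\,\im z\sum_{n\ge1}f(n)e(nz)\quad(z\in\HH),\qquad
 \Delta(y):=2\pi y\int_0^\infty\mathcal N_f(u)e^{-2\pi yu}\,du\quad(y>0).
\]
For $y\le1/2$, the bound \eqref{eq:log} gives $\Delta(y)\ll\log(1/y)$, and $\mathcal N_f(x)\ll x^{1/100}$ gives $\Delta(y)\ll y^{-1/100}$. Mertens' estimate is needed only in the form
\begin{equation}\label{eq:mertens}
 \lim_{P\to\infty}\sum_{P^{3/4}<p\le P}\frac1p=\log\frac43>\frac14.
\end{equation}

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:main} in \cite{BK} takes $\chi$ and $t$ from the main theorem of \cite{PR2} and shows that they do not depend on the scale. It then evaluates $S_f$ at rationals, using Hal\'asz's theorem, bounds for $L$-functions and the Kubilius model. Here no asymptotic formula is needed, and $\chi$ and $t$ appear only at the very end.

We use two facts about $G$. A small $L^1$ norm bounds the sum of $|G|$ over separated points. Complete multiplicativity writes $f(d)G(z)$ as the sum of $G$ over the $d$ points $(z+a)/d$.

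When $z$ is close to a rational of denominator $r$ and $p\nmid r$, just one of the points $(z+a)/p$ again corresponds to the denominator $r$. All the others are separated as $p$ varies, so for some $p$ they contribute almost nothing. A value of $|G|$ can therefore be moved towards the real axis at almost no cost. The costs are summable, so $G$ fails to tend to zero along some ray ending at a rational. Passing to a limit along this ray, and using \eqref{eq:log}, we find that
\[
 f(n)A(n)=B(n),
\]
where $A$ is Lipschitz in $\log n$ and $B$ is a nonzero uniform limit of periodic functions. Only twisted characters satisfy such an identity.

Several ingredients have precedents. Lemma~\ref{lem:sampling} is a power series version of the averaging device of \cite[Proposition~3.3]{BK}, which is traced there to earlier work of Bazin. Bounding the contribution of the fractions $a/p$ by the $L^1$ norm is the idea of \cite[Proposition~1]{PR1} and \cite[Proposition~5.2]{BK}. Extracting large values from a small $L^1$ norm goes back at least to \cite{BP}. Lemma~\ref{lem:rigid} is an easy relative of the theorem that a multiplicative $f:\N\to\U$ with $f(n+1)-f(n)\to0$ equals $n^{it}$ (see \cite{WTS}). The comparison of the scales $x$ and $x/p$ in Section~\ref{sec:power} is in the spirit of Hildebrand~\cite{Hil}. None of these results is assumed. What we add is the iteration of Section~\ref{sec:persist} and the limiting argument of Section~\ref{sec:end}.

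\section{A sampling inequality}\label{sec:sampling}

Let $|f|\le1$. The function $G$ has period $1$, and $|G|\le1$ because $\sum_{n\ge1}e^{-2\pi ny}\le1/(2\pi y)$. Likewise, the $j$th derivative of $\sum f(n)e(nz)$ is $O_j((\im z)^{-j-1})$. Hence, for $\theta\in\R$ and $w\in\HH$,
\begin{equation}\label{eq:smooth}
 \frac{d^j}{dv^j}\,G(\theta+we^{-v})\ll_w1\qquad(v\in\R,\ j=1,2).
\end{equation}
If $f$ is completely multiplicative, then for all $d\in\N$,
\begin{equation}\label{eq:hecke}
 f(d)\,G(\theta+dw)=\sum_{\substack{\beta\in\R/\Z\\ d\beta=\theta}}G(\beta+w).
\end{equation}
Indeed, the sum of $e(n\beta)$ over these $\beta$ equals $d\,e(m\theta)$ when $n=dm$, and vanishes when $d\nmid n$. This is the familiar fact that the power series of $f$ is an eigenfunction of the Hecke operators $U_d$ (compare \cite{GR}).

All our information from the $L^1$ norm passes through the next lemma.

\begin{lemma}\label{lem:sampling}
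Let $|f|\le1$, $0<y\le Y$ and $0<\eta\le1$. If the points $z_1,\dots,z_J$ have imaginary parts in $[y,Y]$ and $\eta$-separated real parts, then
\begin{equation}\label{eq:sampling}
 \sum_{j\le J}|G(z_j)|\le\frac Yy\cdot\frac{\pi\Delta(y)}{\log(1+\eta/(2Y))}.
\end{equation}
Also,
\begin{equation}\label{eq:L1G}
 \int_0^1|G(\alpha+iy)|\,d\alpha\le2\pi y\,\Delta(y).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\HH$ and any real $\alpha$, partial summation shows that
\[
 \sum_{n\ge1}f(n)e(nz)=-2\pi i(z-\alpha)\int_0^\infty S_f(u,\alpha)\,e(u(z-\alpha))\,du.
\]
Put $R(\alpha):=2\pi y\int_0^\infty|S_f(u,\alpha)|e^{-2\pi yu}\,du$, so that $\int_0^1R(\alpha)\,d\alpha=\Delta(y)$. Then
\[
 |G(z)|\le2\pi\,\frac Yy\,|z-\alpha|\,R(\alpha)\qquad(y\le\im z\le Y).
\]
Taking $Y=y$ and $z=\alpha+iy$, and integrating, gives \eqref{eq:L1G}. For \eqref{eq:sampling}, take $z=z_j$, divide by $Y+|\alpha-\re z_j|\ge|z_j-\alpha|$, and integrate over the arc $I_j=\{\alpha:|\alpha-\re z_j|<\eta/2\}$. This yields
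\[
 2\log\Big(1+\frac\eta{2Y}\Big)|G(z_j)|\le2\pi\,\frac Yy\int_{I_j}R(\alpha)\,d\alpha.
\]
The arcs are disjoint modulo $1$, so we may sum over $j$.
\end{proof}

\section{Large values persist}\label{sec:persist}

In this section $f$ is completely multiplicative, $|f|\le1$, and
\begin{equation}\label{eq:standing}
 \sum_{n\le x}|f(n)|^2\gg x,\qquad
 \sum_p\frac{1-|f(p)|}p<\infty,\qquad
 \mathcal N_f(x)\ll x^{1/100}.
\end{equation}

\begin{proposition}\label{prop:ray}
There are $r\in\N$, $w\in\HH$, $c>0$, integers $b_k$ coprime to $r$, and positive integers $n_k$ with $2n_k\le n_{k+1}\ll n_k^{5/4}$, such that
\[
 \Big|G\Big(\frac{b_k}r+\frac w{n_k}\Big)\Big|\ge c\qquad(k\ge0).
\]
\end{proposition}

The points are constructed one at a time. Call a triple $(b,r,w)\in\Z\times\N\times\HH$ \emph{admissible of level $P$} if
\[
 \im w=P^{-4},\qquad(b,r)=1,\qquad r\le2P,\qquad|\re w|\le\frac1{2rP},
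\]
and put
\[
 \lambda(P):=4\sum_{P^{3/4}<p\le P}\frac{1-|f(p)|}p.
\]

\begin{lemma}\label{lem:step}
Let $P$ be large in terms of $f$ alone, and let $(b,r,w)$ be admissible of level $P$. Then there are a prime $p\in(P^{3/4},P]$ and an integer $b'$ such that $(b',r,w/p)$ is admissible of level $Pp^{1/4}$ and
\[
 \Big|G\Big(\frac{b'}r+\frac wp\Big)\Big|\ge(1-\lambda(P))\Big|G\Big(\frac br+w\Big)\Big|-P^{-2/5}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the primes in $(P^{3/4},P]$ that do not divide $r$. At most one prime has been discarded, so $\sum_{p\in\mathcal P}1/p\ge1/4$ by \eqref{eq:mertens}. For $p\in\mathcal P$ choose $b_p$ with $pb_p\equiv b\pmod r$. Since $P\le Pp^{1/4}\le Pp$, the triple $(b_p,r,w/p)$ is admissible of level $Pp^{1/4}$. By \eqref{eq:hecke},
\begin{equation}\label{eq:onestep}
 \Big|G\Big(\frac{b_p}r+\frac wp\Big)\Big|\ge|f(p)|\,\Big|G\Big(\frac br+w\Big)\Big|-E_p,
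 \qquad
 E_p:=\sum_{a=1}^{p-1}\Big|G\Big(\frac{b_p}r+\frac ap+\frac wp\Big)\Big|.
\end{equation}

We claim that the points occurring in all the sums $E_p$ have $1/(4P^3)$-separated real parts. This is clear for two points belonging to the same prime. For $p\ne p'$, the fractions $b_p/r+a/p$ and $b_{p'}/r+a'/p'$ have exact denominators $rp$ and $rp'$, so they differ by at least $1/(rpp')$ modulo $1$. On the other hand,
\[
 \Big|\frac{\re w}p-\frac{\re w}{p'}\Big|\le\frac{P\,|\re w|}{pp'}\le\frac1{2rpp'}.
\]
This leaves a distance of at least $1/(2rpp')\ge1/(4P^3)$, as claimed.

The imaginary parts lie in $[P^{-5},P^{-19/4}]$, so \eqref{eq:sampling} gives
\[
 \sum_{p\in\mathcal P}\frac{E_p}p\ll P^{-3/4}\cdot P^{1/4}\Delta(P^{-5})\ll P^{-9/20}.
\]
Now average \eqref{eq:onestep} over $\mathcal P$ with weights proportional to $1/p$. The mean of $|f(p)|$ is at least $1-\lambda(P)$, and the mean of $E_p$ is at most $P^{-2/5}$. Some $p\in\mathcal P$ therefore has the required property, with $b'=b_p$.
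\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
Let $P_0$ be large and $y=P_0^{-4}$. By Parseval's identity and \eqref{eq:standing},
\[
 \int_0^1|G(\alpha+iy)|^2\,d\alpha=4\pi^2y^2\sum_{n\ge1}|f(n)|^2e^{-4\pi ny}\gg y.
\]
Comparing with \eqref{eq:L1G}, we find $\alpha$ with
\begin{equation}\label{eq:seed}
 g_0:=|G(\alpha+iy)|\gg1/\Delta(y)\gg P_0^{-1/25}.
\end{equation}
Dirichlet's approximation theorem provides a reduced fraction $b_0/r$ with $r\le2P_0$ and $|\alpha-b_0/r|\le1/(2rP_0)$. In other words, $\alpha+iy=b_0/r+w$ with $(b_0,r,w)$ admissible of level $P_0$.

Starting from $n_0=1$, repeated use of Lemma~\ref{lem:step} produces admissible triples $(b_k,r,w/n_k)$ of levels $P_k=P_0n_k^{1/4}$, where $n_{k+1}/n_k$ is a prime in $(P_k^{3/4},P_k]$. In particular $2n_k\le n_{k+1}\le P_0n_k^{5/4}$. The values $g_k:=|G(b_k/r+w/n_k)|$ satisfy
\[
 g_{k+1}\ge(1-\lambda(P_k))g_k-P_k^{-2/5}.
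\]
As $P_{k+1}\ge P_k^{19/16}$, we have $P_{k+2}^{3/4}>P_k$, so each prime lies in at most two of the ranges $(P_k^{3/4},P_k]$. For large $P_0$, the convergence in \eqref{eq:standing} and the growth of $P_k$ thus give
\[
 \sum_{k\ge0}\lambda(P_k)\le\frac12,\qquad\sum_{k\ge0}P_k^{-2/5}\le2P_0^{-2/5}.
\]
By induction on $k$,
\[
 g_k\ge g_0\prod_{j<k}(1-\lambda(P_j))-\sum_{j<k}P_j^{-2/5}\ge\frac{g_0}2-2P_0^{-2/5}=:c.
\]
By \eqref{eq:seed}, we may fix $P_0$ so large that $c>0$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:end}

We shall recognize twisted characters by the following property.

\begin{lemma}\label{lem:rigid}
Let $f:\N\to\U\cup\{0\}$ be completely multiplicative, with $f(\ell)\ne0$ for some $\ell>1$. Suppose that there are $Q\in\N$ and $\delta>0$ such that
\begin{equation}\label{eq:close}
 |f(m)-f(n)|\le\tfrac12\qquad\text{whenever}\quad m\equiv n\ (\mathrm{mod}\ Q)\quad\text{and}\quad|\log(m/n)|\le\delta.
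\end{equation}
Then $f(n)=\chi(n)n^{it}$ for a Dirichlet character $\chi$ and a real $t$.
\end{lemma}

\begin{proof}
If $p\mid Q$ and $|f(p)|=1$, then applying \eqref{eq:close} to $pm$ and $pn$ shows that it also holds with $Q/p$ in place of $Q$. So we may assume that $f(p)=0$ for all $p\mid Q$. In particular $(\ell,Q)=1$.

Let $\mathcal S$ be the set of positive integers congruent to $1$ modulo $Q$. By \eqref{eq:close}, $|f(n+Q)|=|f(n)|$ for large $n$, so $|f|$ is eventually constant on $\mathcal S$. The constant is $1$, because $\mathcal S$ contains arbitrarily large powers of $\ell$. Since $\mathcal S$ is closed under taking powers, $|f|=1$ on all of $\mathcal S$.

The set $\Gamma:=\{\log(m/n):m,n\in\mathcal S\}$ is a dense subgroup of $\R$, and $\psi(\log(m/n)):=f(m)/f(n)$ is a well-defined homomorphism $\Gamma\to\U$. If $x\in\Gamma$ and $|x|\le\delta/k$, then $\psi(x),\psi(x)^2,\dots,\psi(x)^k$ all lie within $1/2$ of $1$, which forces $|\arg\psi(x)|\le1/k$. Thus $\psi$ is uniformly continuous. It extends to a continuous character of $\R$, so $\psi(x)=e^{itx}$ for some $t\in\R$.

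The completely multiplicative function $\chi(n):=f(n)n^{-it}$ therefore equals $1$ on $\mathcal S$, and it vanishes when $(n,Q)>1$. If $m\equiv n\pmod Q$ are coprime to $Q$, choose $k$ with $km,kn\in\mathcal S$. Then $\chi(k)\chi(m)=1=\chi(k)\chi(n)$, so $\chi(m)=\chi(n)$. Hence $\chi$ is a Dirichlet character modulo $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:log}. In \eqref{eq:standing}, only the first condition needs comment. The integers with no prime factor $p\le T$ satisfying $f(p)=0$ have density at least $\prod_{f(p)=0}(1-1/p)>0$. The remaining primes with $f(p)=0$ remove a proportion at most $\sum_{p>T,\,f(p)=0}1/p$ of the integers, which is smaller than this product for large $T$.

So Proposition~\ref{prop:ray} applies. Restricting to a subsequence on which $b_k$ is constant modulo $r$, we obtain $\theta\in\Q/\Z$ and points $w_k=w/n_k\to0$ with $|G(\theta+w_k)|\ge c$.

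\subsection*{Step 1: passing to the limit}
As $|G|\le1$, a diagonal argument gives a further subsequence along which the limits
\[
 A(n):=\lim_{k\to\infty}G(\theta+nw_k),\qquad h(\beta):=\lim_{k\to\infty}G(\beta+w_k)
\]
exist for all $n\in\N$ and all $\beta\in\Q/\Z$. By \eqref{eq:hecke},
\begin{equation}\label{eq:AB}
 f(n)A(n)=B(n):=\sum_{n\beta=\theta}h(\beta),\qquad|B(1)|=|h(\theta)|\ge c.
\end{equation}
By \eqref{eq:smooth}, there is $L>0$ with
\begin{equation}\label{eq:lip}
 |A(m)-A(n)|\le L\,|\log(m/n)|\qquad(m,n\in\N).
\end{equation}

\subsection*{Step 2: $B$ is nearly periodic}
This is the one place where we need the full strength of \eqref{eq:log}. Choose $K$ with $\Delta(y)\le K\log(1/y)$ for $y\le1/2$. Any finite set $\mathcal T\subset\Q/\Z$ is $\eta$-separated for some $\eta\in(0,1]$. Applying \eqref{eq:sampling} to the points $\beta+w_k$, $\beta\in\mathcal T$, with $y=Y=\im w_k$, we get
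\[
 \sum_{\beta\in\mathcal T}|h(\beta)|\le\lim_{y\to0}\frac{\pi K\log(1/y)}{\log(1+\eta/(2y))}=\pi K.
\]
Hence $\sum_\beta|h(\beta)|$ converges, and there is $Q\in\N$ with $\sum_{Q\beta\ne0}|h(\beta)|\le c/8$. When $Q\beta=0$, the condition $n\beta=\theta$ depends only on $n$ modulo $Q$. Therefore
\begin{equation}\label{eq:periodic}
 |B(m)-B(n)|\le c/8\qquad\text{whenever }m\equiv n\ (\mathrm{mod}\ Q).
\end{equation}

\subsection*{Step 3: returning to $f$}
For $n\equiv1\pmod Q$, \eqref{eq:AB} and \eqref{eq:periodic} give $|f(n)A(n)|\ge7c/8$. In particular $f(Q+1)\ne0$. Every $m$ is within $Q$ of such an $n$, so by \eqref{eq:lip} there is $m_0$ with $|A(m)|\ge c/2$ for all $m\ge m_0$. From
\[
 (f(m)-f(n))A(m)=B(m)-B(n)+f(n)(A(n)-A(m))
\]
we deduce that
\[
 |f(m)-f(n)|\le\frac14+\frac{2L}c\,|\log(m/n)|\qquad(m\ge m_0,\ m\equiv n\ (\mathrm{mod}\ Q)).
\]
Take $\delta=\min\{c/(8L),1/(2m_0)\}$. Distinct $m,n$ satisfy $|\log(m/n)|\ge1/(2m)$, so for them $|\log(m/n)|\le\delta$ already implies $m\ge m_0$. Thus \eqref{eq:close} holds, and Lemma~\ref{lem:rigid} gives $f(n)=\chi(n)n^{it}$.

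\subsection*{The converse}
A Dirichlet character is a finite linear combination of additive characters, so it suffices to treat $f(n)=n^{it}$. Let $0<|\alpha|\le1/2$ and $N=\lceil1/|\alpha|\rceil$. For $x>N$,
\[
 (1-e(\alpha))\sum_{N<n\le x}f(n)e(\alpha n)=\sum_{N<n\le x}(f(n)-f(n-1))e(\alpha n)+O(1).
\]
On $n>N$, the sequence $f(n)-f(n-1)$ has size and total variation $O_t(1/N)$. Geometric sums are $O(1/|\alpha|)$, so the right side is $O_t(1)$ by partial summation. Hence $S_f(x,\alpha)\ll_t\min(x,1/|\alpha|)$ for all $x$, and \eqref{eq:log} follows on integrating.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

Let $f$ be as in Theorem~\ref{thm:power}. By partial summation, $\sum|f(n)|^2n^{-\sigma}\gg\zeta(\sigma)$ for $1<\sigma\le2$, so
\[
 \sum_p\frac{1-|f(p)|}{p^\sigma}\le\prod_p\Big(1+\frac{1-|f(p)|^2}{p^\sigma-1}\Big)=\frac{\zeta(\sigma)}{\sum|f(n)|^2n^{-\sigma}}\ll1.
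\]
Letting $\sigma\to1$ shows that \eqref{eq:standing} holds. Fix $r,w,c,b_k,n_k$ as in Proposition~\ref{prop:ray}. Implied constants may now depend on these. For $b\in(\Z/r\Z)^\times$ put
\[
 M_b(v):=G\Big(\frac br+we^{-v}\Big),\qquad\text{so that}\qquad|M_{b_k}(\log n_k)|\ge c.
\]
We shall show that these functions are asymptotically exponentials. For $p\nmid r$ let
\[
 D_p(X):=\max_b\ \max_{\log X\le v\le3\log X}\big|f(p)M_{pb}(v-\log p)-M_b(v)\big|.
\]

\begin{lemma}\label{lem:D}
For large $X$ we have $\sum_{p\le X^{1/3},\,p\nmid r}D_p(X)\ll X^{3/100}\log X$.
\end{lemma}

\begin{proof}
By \eqref{eq:hecke},
\[
 f(p)M_{pb}(v-\log p)-M_b(v)=\sum_{a=1}^{p-1}G\Big(\frac br+\frac ap+we^{-v}\Big).
\]
Fix $b$ and a closed interval $I\subset[\log X,3\log X]$ of length $1$. For each $p$, let $v_p\in I$ maximize the modulus of this expression. The points $b/r+a/p+we^{-v_p}$, for $1\le a<p\le X^{1/3}$, have real parts separated by $X^{-2/3}-O(1/X)$. Their imaginary parts are $\gg X^{-3}$ and $\ll X^{-1}$, and are within a factor $e$ of one another. By \eqref{eq:sampling}, the sum of $|G|$ over these points is $O(X^{3/100})$. Now sum over $b$ and over $O(\log X)$ intervals $I$ covering the range.
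\end{proof}

\begin{lemma}\label{lem:ode}
For each large $X$ there is $s(X)\in\C$ such that, for all $b$,
\[
 M_b'(v)=s(X)M_b(v)+O(X^{-1/15})\qquad(\log X\le v\le2\log X).
\]
\end{lemma}

\begin{proof}
We may assume $X^{1/4}>r$. Call a prime $p\in(X^{1/4},X^{1/3}]$ \emph{good} if $|f(p)|\ge1/2$ and $D_p(X)\le X^{-21/100}$. By \eqref{eq:standing} and Lemma~\ref{lem:D}, the other primes in this range have reciprocal sum $o(1)$. So the good primes have reciprocal sum $\gg1$, by \eqref{eq:mertens}.

By the pigeonhole principle, some residue class modulo $r$ and some interval of logarithmic length $X^{-1/8}$ have in common a set of good primes of reciprocal sum $\gg X^{-1/8}/\log X$. In contrast, the integers exceeding $X^{1/4}$ in an interval of logarithmic length $X^{-1/7}$ have reciprocal sum $O(X^{-1/7})$. Hence there are good primes $p\equiv p'\pmod r$ with
\[
 X^{-1/7}\le\tau:=\log(p'/p)\le X^{-1/8}.
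\]
Given $b$, choose $b'$ with $pb'\equiv p'b'\equiv b\pmod r$. For $\log X\le v\le2\log X$, both $f(p)M_b(v)$ and $f(p')M_b(v-\tau)$ lie within $X^{-21/100}$ of $M_{b'}(v+\log p)$. Thus
\[
 M_b(v-\tau)=\frac{f(p)}{f(p')}M_b(v)+O(X^{-21/100}).
\]
By \eqref{eq:smooth}, the left side is $M_b(v)-\tau M_b'(v)+O(\tau^2)$. The lemma follows with $s(X)=(1-f(p)/f(p'))/\tau$, since $\tau+X^{-21/100}/\tau\ll X^{-1/15}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For large $k$ we have $n_{k+1}\le n_k^2$. Apply Lemma~\ref{lem:ode} with $X=n_k$ and with $X=n_{k+1}$, both times at $b=b_{k+1}$ and $v=\log n_{k+1}$. Since $|M_b(v)|\ge c$ there,
\[
 s(n_{k+1})-s(n_k)\ll n_k^{-1/15}.
\]
As $n_{k+1}\ge2n_k$, there is $s\in\C$ with $s(n_k)=s+O(n_k^{-1/15})$. If $n_k\le e^v\le n_{k+1}$, then $n_k\gg e^{4v/5}$. Hence, for all $b$ and all large $v$,
\begin{equation}\label{eq:ode}
 e^{sv}\frac d{dv}\big(e^{-sv}M_b(v)\big)=M_b'(v)-sM_b(v)\ll e^{-v/20}.
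\end{equation}
If $\re s>0$, integrate the derivative in \eqref{eq:ode} over $[v,\infty)$, using $|M_b|\le1$. If $\re s<0$, integrate it from a fixed point up to $v$. In both cases every $M_b(v)$ tends to $0$, contrary to $|M_{b_k}(\log n_k)|\ge c$. So $s=it$ with $t\in\R$, and \eqref{eq:ode} gives
\[
 M_b(v)=c_be^{itv}+O(e^{-v/20}),
\]
with constants $c_b$ that are not all zero.

Let $P$ be large, and take $X=P^3$ and $v=\log X$ in the definition of $D_p(X)$. For $p\le P$ with $p\nmid r$, we obtain
\[
 f(p)p^{-it}c_{pb}-c_b\ll D_p(P^3)+P^{-1/10}.
\]
Fix a character $\chi$ modulo $r$ with $C:=\sum_b\chi(b)c_b\ne0$. Multiplying the left side by $\chi(b)$ and summing over $b$ gives $C\,(f(p)p^{-it}\overline{\chi(p)}-1)$. By Lemma~\ref{lem:D},
\[
 \sum_{\substack{p\le P\\p\nmid r}}|f(p)-\chi(p)p^{it}|\ll P^{9/100}\log P+P^{9/10}\ll P^{9/10}.
\]
Restoring the primes dividing $r$, and replacing $\chi$ by the primitive character inducing it, changes the sum by $O(1)$. The last assertion of the theorem follows by partial summation.
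\end{proof}

\end{document}
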